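\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{pr}{Property}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pc}{\mathrm{P}_{\mathrm{c}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tE}{\tilde{\mathrm{E}}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\step}[2]{\stackrel{\mathrm{(#1)}}{#2}}

\begin{document}

\title{A Short Proof of Oohama's Strong Converse Exponent Bound for Degraded Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes for a discrete memoryless degraded broadcast channel whose rates lie outside the capacity region. Oohama bounded their probability of correct decoding by an explicit decaying exponential, using the information spectrum method and a recursively constructed sequence of tilted distributions. We obtain the same exponent, at every block length, from Jensen's inequality and data processing. The proof conditions on correct decoding and evaluates the exponent at one single-letter distribution. It also covers feedback, and a few more lines sharpen the bound.
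\end{abstract}

\section{The Degraded Broadcast Channel and Its Capacity Region}

Fix finite alphabets $\cX,\cY,\cZ$ and stochastic matrices $W_1:\cX\to\cY$ and $W_2:\cY\to\cZ$. The degraded broadcast channel (DBC) $(W_1,W_2)$ is the memoryless channel
\[
W(y,z|x)=W_1(y|x)W_2(z|y).
\]
We omit the dependence on $(W_1,W_2)$ from the notation. Logarithms are natural, rates are nonnegative, and $D(\cdot\|\cdot)$ denotes relative entropy.

A code of length $n$ consists of finite message sets $\cK$ and $\cL$, a stochastic encoder $\varphi(x^n|k,l)$, and decoders $\psi_1:\cY^n\to\cK$ and $\psi_2:\cZ^n\to\cL$. The messages $K$ and $L$ are independent and uniform, so that $(K,L,X^n,Y^n,Z^n)$ has the distribution
\begin{equation}
p(k,l,x^n,y^n,z^n)=\frac{\varphi(x^n|k,l)}{|\cK||\cL|}\prod_{t=1}^nW(y_t,z_t|x_t).
\label{eq:p}
\end{equation}
The event of correct decoding and its probability are
\[
\cE=\{\psi_1(Y^n)=K,\ \psi_2(Z^n)=L\},\qquad \Pc=p(\cE).
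\]
We call the code an $(n,R_1,R_2)$ code if $|\cK|\ge\e^{nR_1}$ and $|\cL|\ge\e^{nR_2}$. For $\varepsilon\in(0,1)$, let $\cC_{\rm DBC}(\varepsilon)$ be the closure of the set of pairs $(R_1,R_2)$ for which $(n,R_1,R_2)$ codes with $\Pc\ge1-\varepsilon$ exist for all large $n$. The capacity region is $\cC_{\rm DBC}=\bigcap_\varepsilon\cC_{\rm DBC}(\varepsilon)$.

The earlier results involve an auxiliary random variable $U$. Let $\cP$ be the set of distributions of the form
\[
q(u,x,y,z)=q_{UX}(u,x)W_1(y|x)W_2(z|y),
\]
where $u$ ranges over an arbitrary finite set $\cU$. Let $\cP_m$ consist of those with $|\cU|\le m$, and put
\begin{align*}
\cC=\bigcup_{q\in\cP_{|\cX|+1}}\{(R_1,R_2):\ &0\le R_1\le I_q(X;Y|U),\\[-2ex]
&0\le R_2\le I_q(U;Z)\}.
\end{align*}
It is classical that $\cC$ is compact and convex; see, for example, \cite{ck}. The study of broadcast channels began with Cover \cite{cover}. The direct part of the next theorem is due to Bergmans, and the converse part to Gallager and to Ahlswede and K\"orner.

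\begin{Th}[\cite{bergmans,gallager,ak}]\label{th:cap}
Every DBC satisfies $\cC_{\rm DBC}=\cC$.
\end{Th}

Ahlswede, G\'acs and K\"orner \cite{agk} proved the strong converse for maximal error probabilities by the blowing-up method. Reverse hypercontractivity has since given a second-order converse \cite{lhv} and an exponential strong converse for classical-quantum channels \cite{cdr}. Both use error criteria more demanding than the average one considered here.

The decay of $\Pc$ outside $\cC$ is measured by
\begin{align*}
G^{(n)}(R_1,R_2)&=\inf_{(n,R_1,R_2)\text{ codes}}\Bigl(-\frac1n\log\Pc\Bigr),\\
G(R_1,R_2)&=\lim_{n\to\infty}G^{(n)}(R_1,R_2).
\end{align*}
The limit exists because concatenation of codes makes $nG^{(n)}$ subadditive. Oohama \cite{oohama} found an explicit lower bound on $G$ that is positive outside $\cC$. The purpose of this paper is to give a short proof of his bound.

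\section{Main Result}

We recall the exponent function of \cite{oohama}. For $\mu,\lambda>0$ and $q\in\cP$, put
\begin{align*}
\omega_q^{(\mu)}(u,x,y,z)&=\mu\log\frac{W_1(y|x)}{q_{Y|U}(y|u)}+\log\frac{q_{Z|U}(z|u)}{q_Z(z)},\\
\Omega_q^{(\mu,\lambda)}&=\log\E_q\bigl[\exp\{\lambda\omega_q^{(\mu)}\}\bigr],\\
\Omega^{(\mu,\lambda)}&=\sup_{q\in\cP_{|\cX|}}\Omega_q^{(\mu,\lambda)},\\
F(R_1,R_2)&=\sup_{\mu,\lambda>0}\frac{\lambda(\mu R_1+R_2)-\Omega^{(\mu,\lambda)}}{1+2\lambda+\lambda\mu}.
\end{align*}
The expectation $\E_q$ is a sum over the support of $q$. Parameters with $\Omega^{(\mu,\lambda)}=\infty$ contribute nothing to $F$. These functions have two elementary properties, also found in \cite{oohama}.

\begin{pr}\label{pr:F}
\begin{itemize}
\item[a)] $\Omega_q^{(\mu,\lambda)}\le\Omega^{(\mu,\lambda)}$ for every $q\in\cP$, whatever the size of $\cU$.
\item[b)] $F(R_1,R_2)>0$ if and only if $(R_1,R_2)\notin\cC$.
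\end{itemize}
\end{pr}

The Appendix proves both parts. The theorem below is \cite[Theorem 3]{oohama}, stated for each block length.

\begin{Th}\label{th:main}
For every DBC and every $n\ge1$, each $(n,R_1,R_2)$ code satisfies
\[
\Pc\le\exp\{-nF(R_1,R_2)\}.
\]
In particular, $G(R_1,R_2)\ge F(R_1,R_2)$.
\end{Th}

By Property \ref{pr:F} b), $\Pc$ therefore vanishes exponentially outside the closed set $\cC$. With Theorem \ref{th:cap}, this gives the strong converse.

\begin{co}
$\cC_{\rm DBC}(\varepsilon)=\cC$ for every $\varepsilon\in(0,1)$.
\end{co}

For a single receiver, the corresponding exponent goes back to Arimoto \cite{arimoto} and to Dueck and K\"orner \cite{dk}. For the DBC, the proof in \cite{oohama} starts from an information spectrum bound and a Chernoff bound, which lead to a multi-letter max-min problem. That problem is handled by constructing $n$ tilted distributions recursively and applying H\"older's inequality at each time. Our proof needs none of these steps.

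We condition on correct decoding instead. This change of measure is due to Gu and Effros \cite{ge}. Tyagi and Watanabe \cite{tw} developed it into a general method, in which Markov constraints are replaced by divergence penalties of a kind introduced by Oohama. It has yielded exact exponents for source coding with side information \cite{takeuchi,watanabe}, and these works are the closest to ours in method. Running a code over an auxiliary channel, as in Lemma \ref{lm:test}, is the idea of the meta-converse \cite{ppv}. The reference distributions in Lemma \ref{lm:three} are modeled on those in \cite{oohama}.

What we add is the observation that the conditioned code supplies one $q\in\cP$ at which Jensen's inequality gives exactly the function $F$. This also avoids the penalized rate function, its additivity, and the limit in the penalty weight that the method of \cite{tw} calls for.

\section{Proof of the Main Result}\label{sec:proof}

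Fix an $(n,R_1,R_2)$ code. We may assume $\Pc>0$. Put
\[
\Delta=-\log\Pc,\qquad \tp=p(\,\cdot\,|\cE).
\]
Draw $(K,L,X^n,Y^n,Z^n)$ from $\tp$, draw $T$ independently and uniformly from $\{1,\dots,n\}$, and write $\tE$ for the resulting expectation. Define
\[
U_t=(t,L,Z^{t-1}),\quad (U,X,Y,Z)=(U_T,X_T,Y_T,Z_T).
\]
Let $r$ be the distribution of $(U,X,Y,Z)$. Conditioning has disturbed the channel, so $r$ need not belong to $\cP$. We restore the channel by setting
\[
q(u,x,y,z)=r_{UX}(u,x)W_1(y|x)W_2(z|y).
\]
Then $q\in\cP$, and $q>0$ on the support of $r$. Conditional distributions given null events may be chosen arbitrarily.

For a channel $V(y,z|u,x)$, let $p_V$ be the probability distribution obtained from (\ref{eq:p}) by replacing each factor $W(y_t,z_t|x_t)$ with $V(y_t,z_t|u_t,x_t)$, where $u_t=(t,l,z^{t-1})$.

\begin{lm}\label{lm:test}
If $V>0$ on the support of $r$, then
\[
n\tE\log\frac{V(Y,Z|U,X)}{W(Y,Z|X)}\le\Delta+\log p_V(\cE).
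\]
\end{lm}

\begin{IEEEproof}
The left side equals $\tE\log(p_V/p)$. By Jensen's inequality, it is at most
\[
\log\tE\Bigl[\frac{p_V}{p}\Bigr]\le\log\frac{p_V(\cE)}{p(\cE)},
\]
since $\tp$ equals $p/p(\cE)$ on $\cE$ and vanishes elsewhere.
\end{IEEEproof}

Next we bound $D(r\|q)$ and the two terms of $\omega_q^{(\mu)}$. Put
\[
A=n\tE\log\frac{W_1(Y|X)}{q_{Y|U}(Y|U)},\quad
B=n\tE\log\frac{q_{Z|U}(Z|U)}{q_Z(Z)}.
\]

\begin{lm}\label{lm:three}
We have
\begin{align}
nD(r\|q)&\le\Delta,\label{eq:D}\\
A&\ge nR_1-\Delta,\label{eq:A}\\
B&\ge nR_2-2\Delta.\label{eq:B}
\end{align}
\end{lm}

\begin{IEEEproof}
For (\ref{eq:D}), take $V=r_{YZ|UX}$ in Lemma \ref{lm:test} and use $p_V(\cE)\le1$.

For (\ref{eq:A}), take $V(y,z|u,x)=q_{Y|U}(y|u)W_2(z|y)$, so that the left side in Lemma \ref{lm:test} is $-A$. This channel ignores $x$. Hence $K$ is independent of $Y^n$ under $p_V$, and
\[
p_V(\cE)\le p_V\{\psi_1(Y^n)=K\}=1/|\cK|\le\e^{-nR_1}.
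\]

For (\ref{eq:B}), note that $L=\psi_2(Z^n)$ under $\tp$. The chain rule therefore gives, almost surely,
\begin{equation}
\tp_{Z^n}(Z^n)=\tp_L(L)\prod_{t=1}^nr_{Z|U}(Z_t|U_t).
\label{eq:chain}
\end{equation}
Comparing with the product distribution $q_Z^n$, we obtain
\begin{align}
0&\le D(\tp_{Z^n}\|q_Z^n)\nonumber\\
&\step{a}{=}\tE\log\tp_L(L)+n\tE\log\frac{r_{Z|U}(Z|U)}{q_Z(Z)}\nonumber\\
&\step{b}{=}\tE\log\tp_L(L)+B+nD(r_{UZ}\|q_{UZ})\label{eq:exact}\\
&\step{c}{\le}(\Delta-nR_2)+B+\Delta.\nonumber
\end{align}
Step (a) uses (\ref{eq:chain}), and step (b) uses $r_U=q_U$. Step (c) uses $\tp_L(l)\le\e^{\Delta}/|\cL|$, the data processing inequality $D(r_{UZ}\|q_{UZ})\le D(r\|q)$, and (\ref{eq:D}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
For all $\mu,\lambda>0$,
\begin{align}
n\Omega^{(\mu,\lambda)}
&\step{a}{\ge}n\log\tE\Bigl[\frac{q}{r}\exp\{\lambda\omega_q^{(\mu)}\}\Bigr]\nonumber\\
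&\step{b}{\ge}\lambda(\mu A+B)-nD(r\|q)\label{eq:jensen}\\
&\step{c}{\ge}n\lambda(\mu R_1+R_2)-(1+2\lambda+\lambda\mu)\Delta.\nonumber
\end{align}
Step (a) is Property \ref{pr:F} a), with the sum defining $\Omega_q^{(\mu,\lambda)}$ restricted to the support of $r$. Step (b) is Jensen's inequality, and step (c) is Lemma \ref{lm:three}. Solving for $\Delta$ and taking the supremum over $\mu$ and $\lambda$ gives $\Delta\ge nF(R_1,R_2)$.
\end{IEEEproof}

\section{Concluding Remarks}

We close with two by-products of the proof.

\emph{Feedback.} Suppose that the encoder also sees the past outputs. In (\ref{eq:p}), $\varphi(x^n|k,l)$ then becomes $\prod_t\varphi_t(x_t|k,l,x^{t-1},y^{t-1},z^{t-1})$. These factors still cancel in $p_V/p$. When $V$ ignores $x$, they sum to one over $x^n$, so $K$ is still independent of $Y^n$ under $p_V$. Section \ref{sec:proof} thus applies unchanged and proves the main theorem of \cite{oohamaFB} as well.

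\emph{A smaller denominator.} Theorem \ref{th:main} remains true when $1+2\lambda+\lambda\mu$ is replaced by $1+\lambda\max\{1,\mu\}$ in the definition of $F$. Two further estimates show this.

First, repeat the proof of (\ref{eq:D}) with $p_V$ replaced by the probability distribution $p_V\,\tp_L/p_L$. This gives
\[
D(\tp_L\|p_L)+nD(r\|q)\le\Delta.
\]
Since $\tE\log\tp_L(L)=D(\tp_L\|p_L)-\log|\cL|$, line (\ref{eq:exact}) and data processing now yield $B\ge nR_2-\Delta$.

Second, take $V(y,z|u,x)=q_Z(z)q_{Y|UZ}(y|u,z)$ in Lemma \ref{lm:test}. Because $q_{Y|UZ}=q_{Y|U}W_2/q_{Z|U}$, the left side is $-(A+B)$. Under $p_V$, the message $L$ is independent of $Z^n$, and $K$ is independent of $(L,Y^n,Z^n)$. Thus $p_V(\cE)=1/(|\cK||\cL|)$, and $A+B\ge n(R_1+R_2)-\Delta$.

Write $\mu A+B$ as $\mu(A+B)+(1-\mu)B$ if $\mu\le1$, and as $(A+B)+(\mu-1)A$ if $\mu>1$. The two estimates and (\ref{eq:A}) give
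\[
\mu A+B\ge n(\mu R_1+R_2)-\max\{1,\mu\}\Delta.
\]
Substituting this and (\ref{eq:D}) into (\ref{eq:jensen}) proves the assertion. We do not claim that the resulting exponent equals $G$.

\appendix

\subsection{Cardinality Bound: Proof of Property \ref{pr:F} a)}

This is the usual support reduction. Discard the letters $u$ with $q_U(u)=0$, keep $q_{X|U}$ fixed, and consider the vectors $w\ge0$ satisfying
\[
\sum_uw(u)q_{X|U}(x|u)=q_X(x),\qquad x\in\cX.
\]
They form a polytope of probability vectors that contains $q_U$. Replacing $q_U$ by such a $w$ does not change $q_{Y|U}$, $q_{Z|U}$ or $q_Z$, and so does not change $\omega_q^{(\mu)}$. Hence $\exp\Omega_q^{(\mu,\lambda)}$ is linear in $w$ and is maximized at a vertex. As there are $|\cX|$ equations, a vertex has at most $|\cX|$ nonzero coordinates. \hfill\IEEEQED

\subsection{Positivity: Proof of Property \ref{pr:F} b)}

For $q\in\cP$, abbreviate $\omega_q^{(\mu)}$ to $\omega$. Its mean is
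\[
\E_q\omega=\mu I_q(X;Y|U)+I_q(U;Z).
\]
If $(R_1,R_2)\in\cC$, some $q\in\cP$ has $\E_q\omega\ge\mu R_1+R_2$ for all $\mu>0$. Part a) and Jensen's inequality give $\Omega^{(\mu,\lambda)}\ge\lambda(\mu R_1+R_2)$, so $F(R_1,R_2)\le0$.

Now let $(R_1,R_2)\notin\cC$. The set $\cC$ is compact, convex, and closed under decreasing either coordinate within the nonnegative quadrant. So a line with nonnegative normal strictly separates $(R_1,R_2)$ from $\cC$. Since $\cC$ is bounded, we may perturb the normal to be positive and scale it to $(\mu,1)$. Thus there are $\mu,\gamma>0$ with
\[
\E_q\omega\le\mu R_1+R_2-\gamma\qquad\text{for all }q\in\cP_{|\cX|}.
\]

It remains to expand $\Omega_q^{(\mu,\lambda)}$ in $\lambda$, uniformly in $q$. Write $\omega=\mu i_1+i_2$, where $i_1$ and $i_2$ are the two logarithms in its definition. Direct summation gives $\E_q\e^{-i_1}\le1$, $\E_q\e^{-i_2}\le1$, and
\begin{align*}
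\E_q\e^{i_1}&\le\E_q[1/q_{Y|U}(Y|U)]\le|\cY|,\\
\E_q\e^{i_2}&\le\E_q[1/q_Z(Z)]\le|\cZ|.
\end{align*}
Put $s=1/(1+\mu)$. Then $s|\omega|\le\max\{|i_1|,|i_2|\}$, so
\[
\E_q\e^{s|\omega|}\le M:=|\cY|+|\cZ|+2.
\]
For $0<\lambda\le s$, comparison of power series shows that $\e^{\lambda\omega}\le1+\lambda\omega+(\lambda/s)^2\e^{s|\omega|}$. Taking expectations and using $\log a\le a-1$, we find
\[
\Omega^{(\mu,\lambda)}\le\lambda(\mu R_1+R_2-\gamma)+M(\lambda/s)^2.
\]
The numerator in the definition of $F$ is therefore at least $\lambda\gamma-M(\lambda/s)^2$, which is positive for small $\lambda$. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{ck} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

\bibitem{cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, no. 1, 1972.

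\bibitem{bergmans} P. P. Bergmans, ``Random coding theorem for broadcast channels with degraded components,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, pp. 197--207, 1973.

\bibitem{gallager} R. G. Gallager, ``Capacity and coding for degraded broadcast channels,'' \emph{Probl. Peredachi Inf.}, vol. 10, pp. 3--14, 1974.

\bibitem{ak} R. Ahlswede and J. K\"orner, ``Source coding with side information and a converse for degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, pp. 629--637, 1975.

\bibitem{agk} R. Ahlswede, P. G\'acs, and J. K\"orner, ``Bounds on conditional probabilities with applications in multi-user communication,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol. 34, pp. 157--177, 1976.

\bibitem{lhv} J. Liu, R. van Handel, and S. Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129, 2018.

\bibitem{cdr} H.-C. Cheng, N. Datta, and C. Rouz\'e, ``Strong converse for classical-quantum degraded broadcast channels,'' arXiv:1905.00874, 2019.

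\bibitem{oohama} Y. Oohama, ``Strong converse exponent for degraded broadcast channels at rates outside the capacity region,'' in \emph{Proc. IEEE ISIT}, 2015; arXiv:1504.05941.

\bibitem{arimoto} S. Arimoto, ``On the converse to the coding theorem for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, pp. 357--359, 1973.

\bibitem{dk} G. Dueck and J. K\"orner, ``Reliability function of a discrete memoryless channel at rates above capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, pp. 82--85, 1979.

\bibitem{ge} W. Gu and M. Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE ISIT}, 2009.

\bibitem{tw} H. Tyagi and S. Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 2, 2020; arXiv:1805.04625.

\bibitem{takeuchi} D. Takeuchi and S. Watanabe, ``Tight exponential strong converse for source coding problem with encoded side information,'' arXiv:2209.10275, 2022.

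\bibitem{watanabe} S. Watanabe, ``Tight exponential strong converses for lossy source coding with side-information and distributed function computation,'' arXiv:2504.16380, 2025.

\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 2307--2359, 2010.

\bibitem{oohamaFB} Y. Oohama, ``Strong converse theorems for degraded broadcast channels with feedback,'' in \emph{Proc. IEEE ISIT}, 2015; arXiv:1504.05948.

\end{thebibliography}
\end{document}
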